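\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{problem}{Problem}

\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}
\newcommand{\NN}{\mathcal N}

\begin{document}

\title[On smooth $n$-folds in $\PP^{2n}$]{On boundedness of smooth
$n$-folds in $\PP^{2n}$ which are not of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a smooth $n$-fold in $\PP^{2n}$ lying on an
$(n+1)$-fold of degree $s$ with arbitrary singularities is of general
type as soon as its degree is at least $(10s)^{n+1}$. We deduce that
smooth $n$-folds in $\PP^{2n}$ whose surface sections are not of
general type have bounded degree.
\end{abstract}

\maketitle

\section*{Introduction.}
This article is about smooth complex projective varieties whose
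codimension does not exceed their dimension. The model case is that of
surfaces. Every smooth surface can be embedded in $\PP^5$, while an
embedding in $\PP^4$ imposes a relation on its invariants. Hartshorne
and Lichtenbaum conjectured that smooth rational surfaces in $\PP^4$
have bounded degree, and Ellingsrud and Peskine \cite{EP} proved this
for all surfaces which are not of general type. Their proof has two
steps. First, such a surface of large degree lies on a hypersurface of
small degree. Second, and this is the main point, on hypersurfaces of a
given degree, however singular, all smooth surfaces of large degree are
of general type. Effective versions were obtained in \cite{BF} and
\cite{DS}.

In dimension $n$ the role of $\PP^4$ is played by $\PP^{2n}$, and one is
led to two questions. {\it Is the degree of smooth $n$-folds
$X\subset\PP^{2n}$ which are not of general type bounded? Is it bounded
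at least for those $X$ which lie on an $(n+1)$-fold of given degree?}

Both questions have an affirmative answer for threefolds in $\PP^5$
(\cite{BOSS}; another proof is given in \cite{EFG}) and for $n$-folds in
$\PP^{2n-2}$ (Schneider \cite{Sch}). In the latter case the
Barth--Larsen theorem shows that the canonical class is a multiple of
the hyperplane class. Subvarieties of codimension two in other ambient
spaces are treated in \cite{CD}, and some special fibrations in
\cite{IT}. For threefolds in $\PP^6$, the closest result known to us is
due to Sabatino \cite{Sa}. He bounds the degree of threefolds having a
ruled hyperplane section, provided that they do not lie on a fourfold of
small degree. For threefolds lying on such a fourfold he needs further
hypotheses.

We answer the second question affirmatively for all $n$, with an
explicit bound and with no assumption on the singularities of the
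$(n+1)$-fold (see \S\,\ref{s2}). The argument of \cite{EP} begins with a
lower bound for the sectional genus, which comes from the partial
derivatives of the equation of the hypersurface. In higher codimension
there is no such equation, and we obtain the bound by moving a divisor
of $X$ along a vector field (see \S\,\ref{s1}). The passage from the
genus to the canonical system follows the idea of \cite{EP} and
\cite{BF}.

As a consequence, a smooth $n$-fold of degree $d$ in $\PP^{2n}$ which is
not of general type has sectional genus at most $21d^{2-1/(n+1)}$ (see
\S\,\ref{s3}). We then bound the degree of the $n$-folds in $\PP^{2n}$
whose surface sections are not of general type, and of the $n$-folds in
$\PP^{2n-1}$ whose threefold sections are not of general type (see
\S\,\ref{s4}). In codimension two these are the theorems of \cite{EP}
and \cite{BOSS}. For threefolds in $\PP^6$ we get the statement of
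\cite{Sa} without any additional hypothesis. We do not settle the first
question in full; the remaining case is described in \S\,\ref{s5}.

\section{A lower bound for the sectional genus}\label{s1}

\subsection{Numerical characteristics of an embedding}
Throughout, $n\geq2$ and $X\subset\PP^{2n}$ is a smooth irreducible
variety of dimension $n$. It may lie in a hyperplane. We use the
following notation:

$H$ -- the class of a hyperplane section,

$K$ -- the canonical class,

$d=H^n$ -- the degree,

$\pi$ -- the genus of a general curve section,

$\NN$ -- the normal bundle of $X$ in $\PP^{2n}$.

\noindent The bundle $\NN(-1)$ has rank $n$. It is a quotient of
$T_{\PP^{2n}}(-1)|_X$, so it is globally generated. Hence the class
$$A=c_1(\NN(-1))+H=K+(n+2)H$$
is very ample. The adjunction and self-intersection formulae give
\begin{equation}\label{basic}
A\cdot H^{n-1}=2\pi-2+3d,\qquad c_n(\NN)=d^2 .
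\end{equation}

We use B\'ezout's theorem in the following form
(\cite[Example 12.3.1]{F}): the sum of the degrees of the irreducible
components of an intersection of projective varieties does not exceed
the product of their degrees.

\begin{lem}\label{sing}
Let $X$ lie on an irreducible variety $V\subset\PP^{2n}$ of dimension
$n+1$ and degree $s$. If $d>s(s-1)$, then $X\not\subset{\rm Sing}\,V$.
\end{lem}
\begin{proof}
A general projection to $\PP^{n+2}$ maps $V$ finitely and birationally
onto a hypersurface of degree $s$. This map is an isomorphism over the
smooth points of the hypersurface. A nonzero partial derivative of its
equation therefore defines a form of degree $s-1$ which vanishes on
${\rm Sing}\,V$ and not on $V$. So the $n$-dimensional components of
${\rm Sing}\,V$ have degree at most $s(s-1)$.
\end{proof}

\subsection{Displacement along a vector field}
A vector field $v$ on the projective space induces a section of the
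normal bundle $\NN_V$ on the smooth part of any subvariety $V$. We
denote this section by $\bar v$.

\begin{lem}\label{flow}
Let $V\subset\PP^N$ be an irreducible variety of codimension $r$, and
let $D\subset V$ be a smooth irreducible projective variety of dimension
$r$. For any vector field $v$ on $\PP^N$, the restriction of $\bar v$ to
$D\setminus{\rm Sing}\,V$ has at most $\deg V\cdot\deg D$ nondegenerate
zeros.
\end{lem}
\begin{proof}
Let $g_t$ be the one-parameter group of projective transformations
generated by $v$, and let $x$ be a nondegenerate zero. Near $x$ the
variety $V$ is given by equations $f=(f_1,\dots,f_r)=0$ with independent
differentials. Since $f$ vanishes on $D$, for $y\in D$ close to $x$ and
for small $t$ we can write
$$f(g_ty)=t\,\varphi(t,y),\qquad \varphi(0,y)=df_y(v(y)),$$
with $\varphi$ holomorphic. The map $\varphi(0,\cdot)$ is the section
$\bar v|_D$, written in the trivialization of $\NN_V$ given by $df$. By
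the implicit function theorem, $\varphi(t,\cdot)$ has a unique zero
$x(t)\in D$ near $x$. For $t\neq0$ this zero is an isolated point of
$D\cap g_t^{-1}(V)$. For small $t$, distinct zeros $x$ give distinct
points $x(t)$. It remains to apply B\'ezout's theorem.
\end{proof}

\subsection{The genus inequality}
For $n=2$ a slightly stronger form of the next statement is proved in
\cite{EP}.

\begin{prop}\label{genus}
Let $X$ lie on an irreducible variety $V\subset\PP^{2n}$ of dimension
$n+1$ and degree $s$, and let $X\not\subset{\rm Sing}\,V$. Then
\begin{equation}\label{low}
2\pi-2\geq\frac{d^2}{s}-3d .
\end{equation}
\end{prop}
\begin{proof}
On the dense open set $U=X\setminus{\rm Sing}\,V$ there is a surjection
of vector bundles $\NN|_U\to\NN_V|_U$. It defines a section over $U$ of
the Grassmann bundle of rank $n-1$ quotients of $\NN$. Resolving the
closure of this section, we get a smooth projective variety $X'$, a
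morphism $\sigma:X'\to X$ which is an isomorphism over $U$, and an exact
sequence of vector bundles
$$0\to\mathcal M\to\sigma^*\NN\to\mathcal Q\to0,\qquad
\mathcal Q|_U=\NN_V|_U .$$
Here $\mathcal M$ is a line bundle. We keep the letters $H$ and $A$ for
the pull-backs of these classes to $X'$. Then
$$c_1(\mathcal M)=c_1(\sigma^*\NN(-1))-c_1(\mathcal Q(-1))+H
=A-c_1(\mathcal Q(-1)).$$

The bundle $\mathcal Q$ is generated by the sections coming from vector
fields on $\PP^{2n}$. By Bertini's theorem, the section coming from a
general vector field $v$ vanishes transversally along a smooth, possibly
empty, curve $Z$ of class $c_{n-1}(\mathcal Q)$, and $Z\setminus U$ is
finite. The bundle $\mathcal Q(-1)$ is globally generated, so
$c_1(\mathcal Q(-1))\cdot Z\geq0$. By (\ref{basic}),
\begin{equation}\label{AZ}
d^2=c_n(\sigma^*\NN)=c_1(\mathcal M)\cdot Z\leq A\cdot Z .
\end{equation}

Let $D\subset X$ be a general member of $|A|$. It is smooth and
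irreducible, it misses the finite set $\sigma(Z\setminus U)$, and it
meets $Z\cap U$ transversally in $A\cdot Z$ points. These points are
nondegenerate zeros of the restriction of $\bar v$ to $D\cap U$. Since
$\dim D=n-1={\rm codim}\,V$, Lemma \ref{flow} gives
$$A\cdot Z\leq s\deg D=s(2\pi-2+3d).$$
Together with (\ref{AZ}) this proves (\ref{low}).
\end{proof}

Note that (\ref{low}) is an equality when $V$ is a linear space.

\section{Smooth divisors on a variety of given degree}\label{s2}

\subsection{Estimate of the canonical system in terms of a curve section}
We write $h_Y$ for the Hilbert function of a projective variety $Y$, and
we put $\binom ab=0$ for $a<b$. Let $C\subset\PP^{n+1}$ be a general
curve section of $X$. For $i\geq0$ set
\begin{equation}\label{deff}
f(i)=h_C(i)-(di+1-\pi)=h^1(\OO_C(i))-h^1(\II_C(i)).
\end{equation}
This number is zero for large $i$.

\begin{lem}\label{sum}
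For every $k\geq0$ we have
$$h^0(X,K-kH)\geq\sum_{i>k}\binom{i-k-1}{n-2}f(i).$$
\end{lem}
\begin{proof}
Take a general flag of linear sections
$C=X_1\subset X_2\subset\dots\subset X_n=X$, and let $\II_j$ be the
ideal sheaf of $X_j$ in $\PP^{n+j}$. For $k\geq0$ put
$$e_j(k)=h^{j+1}(\II_j(k))=h^j(\OO_{X_j}(k)),\qquad
r_j(k)=h^j(\II_j(k)),$$
and $f_j=e_j-r_j$. Thus $f_1=f$, and $f_j(k)=0$ for large $k$. For
$j\geq2$ and $k\geq1$, the sequence
$0\to\II_j(k-1)\to\II_j(k)\to\II_{j-1}(k)\to0$ gives an exact sequence
\begin{multline*}
H^{j-1}(\II_{j-1}(k))\to H^j(\II_j(k-1))\to H^j(\II_j(k))\to
H^j(\II_{j-1}(k))\\
\to H^{j+1}(\II_j(k-1))\to H^{j+1}(\II_j(k))\to0 .
\end{multline*}
Let $\rho\leq r_{j-1}(k)$ be the rank of the first map. Taking the
alternating sum of dimensions, we get
$$f_j(k-1)-f_j(k)=e_{j-1}(k)-\rho\geq f_{j-1}(k).$$
Hence $f_j(k)\geq\sum_{i>k}f_{j-1}(i)$ for $k\geq0$. By induction on $j$,
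$$f_j(k)\geq\sum_{i>k}\binom{i-k-1}{j-2}f(i).$$
Finally, $h^0(X,K-kH)=e_n(k)\geq f_n(k)$ by Serre duality.
\end{proof}

\subsection{The Hilbert function of the curve section}
Put $a_+=\max(a,0)$. We use two elementary facts, which go back to
Castelnuovo (see \cite[Chapter 3]{H}). If $Y'$ is a general hyperplane
section of $Y$, then $h_Y(i)-h_Y(i-1)\geq h_{Y'}(i)$. The Hilbert
function of a finite set increases strictly until it reaches the number
of points.

\begin{lem}\label{hilb}
Let $X$ lie on an irreducible variety $V\subset\PP^{2n}$ of dimension
$n+1$ and degree $s$, and let $d\geq s^3$. Then for all $i\geq1$
$$f(i)\geq\frac s2\Bigl(\frac ds-i\Bigr)_+^2-2sd .$$
\end{lem}
\begin{proof}
A general linear space $\PP^n\subset\PP^{n+1}$ meets $X$ in a set
$\Gamma$ of $d$ points, and it meets $V$ in an irreducible curve
$E\supset\Gamma$ of degree $s$. Put $\delta_l=d-h_\Gamma(l)\geq0$. From
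$h_C(i)\geq\sum_{l=0}^ih_\Gamma(l)$ we get
\begin{equation}\label{fdelta}
f(i)\geq\pi-\sum_{l=1}^i\delta_l .
\end{equation}

Let $m$ be the largest integer with $ms<d$, and put $b=\binom s2$. By
B\'ezout's theorem, a form of degree $l\leq m$ vanishing on $\Gamma$
vanishes on $E$. A general hyperplane section of $E$ consists of $s$
points, so for such $l$
$$h_\Gamma(l)=h_E(l)\geq\sum_{u=0}^l\min(u+1,s)\geq s(l+1)-b .$$
Thus $\delta_l\leq(d-sl)_++b$ for $l\leq m$. Since $s(m+1)\geq d$, we
also have $\delta_m\leq b$. The numbers $\delta_l$ decrease strictly
until they vanish, so $\sum_{l>m}\delta_l\leq b^2/2$. Therefore
$$\sum_{l=1}^i\delta_l\leq\int_0^i(d-su)_+\,du+mb+\frac{b^2}2
\leq\frac{d^2}{2s}-\frac s2\Bigl(\frac ds-i\Bigr)_+^2
+\frac{d(s-1)}2+\frac{s^4}8 .$$

Since $d\geq s^3>s(s-1)$, Lemma \ref{sing} and Proposition \ref{genus}
give $\pi\geq\frac{d^2}{2s}-\frac{3d}2$. When we substitute both
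estimates in (\ref{fdelta}), the terms $d^2/2s$ cancel. It remains to
observe that
$$\frac{3d}2+\frac{d(s-1)}2+\frac{s^4}8\leq d+\frac{5sd}8\leq2sd .
\qedhere$$
\end{proof}

\subsection{The canonical system of a divisor of large degree}

\begin{thm}\label{main}
Let a smooth $n$-fold $X\subset\PP^{2n}$ of degree $d$ lie on an
irreducible variety of dimension $n+1$ and degree $s$.
\begin{itemize}
\item[$(i)$] If $d\geq s^3$, then for every integer $k\geq0$
$$h^0(X,K-kH)\geq s\binom{\lfloor d/s\rfloor-k}{n+1}
-2sd\binom d{n-1}.$$
\item[$(ii)$] If $d\geq(10s)^{n+1}$, then $K-kH$ is effective for
$0\leq k\leq d/2s$. In particular, the canonical map of $X$ is
birational onto its image, and $X$ is of general type.
\end{itemize}
\end{thm}
\begin{proof}
Put $M=\lfloor d/s\rfloor$. By Lemma \ref{hilb},
$f(i)\geq s\binom{M-i}2-2sd$ for $i\geq1$. An irreducible reduced curve
of degree $d$ is $d$-regular \cite{GLP}, so $h^1(\II_C(i))=0$ for
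$i\geq d-1$. By (\ref{deff}) we then have $f(i)\geq0=s\binom{M-i}2$ for
$i>d$. Lemma \ref{sum} gives
$$h^0(X,K-kH)\geq s\sum_{i>k}\binom{i-k-1}{n-2}\binom{M-i}2
-2sd\sum_{k<i\leq d}\binom{i-k-1}{n-2}.$$
The first sum equals $\binom{M-k}{n+1}$, and the second equals
$\binom{d-k}{n-1}\leq\binom d{n-1}$. This proves $(i)$.

Under the assumptions of $(ii)$ we have $d\geq s^3$ and
$d/s\geq4(n+1)$. Hence $M-k-n\geq d/4s$, and $(i)$ implies
$$h^0(X,K-kH)\geq\frac s{(n+1)!}\Bigl(\frac d{4s}\Bigr)^{n+1}
-\frac{2sd^n}{(n-1)!}.$$
The right side is positive for $d>2n(n+1)(4s)^{n+1}$. This inequality
holds, because $2n(n+1)<(5/2)^{n+1}$ for $n\geq2$. Taking $k=1$, we see
that $|K|$ contains the very ample system $|H|$ plus a fixed divisor.
\end{proof}

The dimension of the ambient space cannot be increased. Indeed, the
Segre variety $\PP^1\times\PP^n\subset\PP^{2n+1}$ has degree $n+1$, and
its general divisors of bidegree $(k,1)$ are smooth rational $n$-folds
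of degree $k+n$.

\section{An upper bound for the sectional genus}\label{s3}

\subsection{Generic projections to codimension two}
To apply Theorem \ref{main} we have to find an $(n+1)$-fold of small
degree containing $X$. We use two classical results.

The first is the lifting theorem of Laudal and Roth (\cite{La},
\cite{R}; see also \cite{CC}). {\it Let $Y\subset\PP^r$, $r\geq3$, be an
irreducible variety of codimension two and degree $d>t(t+1)$. If a
general hyperplane section of $Y$ lies on a hypersurface of degree $t$
in the hyperplane, then $Y$ lies on a hypersurface of degree $t$.}

The second is Castelnuovo's estimate together with the uniform position
principle (\cite[Chapter 3]{H}). {\it Let $\Gamma$ be a general
hyperplane section of an irreducible reduced curve of degree $d$ and
geometric genus $g$. Then}
\begin{equation}\label{cast}
g\leq\sum_{i\geq1}(d-h_\Gamma(i)),\qquad
h_\Gamma(i+j)\geq\min\bigl(d,\,h_\Gamma(i)+h_\Gamma(j)-1\bigr).
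\end{equation}

The following consequence is an estimate of the usual Halphen type.

\begin{lem}\label{halphen}
Let $t\geq1$ and $d>\max(t^n,t(t+1))$. If $X$ lies on no irreducible
$(n+1)$-fold of degree at most $t$, then $\pi\leq d^2/t+td$.
\end{lem}
\begin{proof}
Let $W$ be the common zero set of all forms of degree $t$ vanishing on
$X$, and let $V$ be an irreducible component of $W$ containing $X$. If
$V=X$, then $X$ is a component of an intersection of $n$ hypersurfaces
of degree $t$, and $d\leq t^n$. So $\dim V\geq n+1$.

Let $p$ be a general linear projection of $\PP^{2n}$ to $\PP^{n+2}$ (an
isomorphism if $n=2$). It maps $X$ finitely and birationally onto a
variety $Y$ of codimension two and degree $d$. Suppose that $Y$ lies on
a hypersurface $F$ of degree $t$. The cone over $F$ contains $X$, and
hence it contains $V$. If $\dim V\geq n+2$, this is impossible, since
$p|_V$ is dominant. If $\dim V=n+1$, then $p(V)$ is a component of $F$
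of the same degree as $V$. Then $\deg V\leq t$, contrary to the
assumption.

Thus $Y$ lies on no hypersurface of degree $t$. Applying the lifting
theorem repeatedly, we see that a general plane section $\Gamma$ of $Y$
lies on no curve of degree $t$. So $h_\Gamma(t)=\binom{t+2}2$, and by
(\ref{cast}) we have $h_\Gamma(jt)\geq\min(d,jt^2/2)$ for $j\geq0$. A
general curve section of $Y$ has geometric genus $\pi$. Since $h_\Gamma$
is nondecreasing,
$$\pi\leq t\sum_{j\geq0}\Bigl(d-\frac{jt^2}2\Bigr)_+
\leq t\Bigl(d+\frac{d^2}{t^2}\Bigr).\qedhere$$
\end{proof}

\subsection{The genus of varieties which are not of general type}

\begin{thm}\label{upper}
Let $X\subset\PP^{2n}$ be a smooth $n$-fold with $h^0(X,K-H)=0$, for
example one which is not of general type. Then
$$\pi\leq21\,d^{\,2-\frac1{n+1}} .$$
\end{thm}
\begin{proof}
Put $\varepsilon=1/(n+1)$ and $t=\lfloor d^\varepsilon/10\rfloor$. If
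$t=0$, then $d^\varepsilon<10$ and
$\pi\leq d^2/2\leq5d^{2-\varepsilon}$.

Let $t\geq1$. Then $d\geq(10t)^{n+1}$ and $t\geq d^\varepsilon/20$. By
Theorem \ref{main}, $X$ lies on no irreducible $(n+1)$-fold of degree at
most $t$. Lemma \ref{halphen} gives
$\pi\leq20d^{2-\varepsilon}+d^{1+\varepsilon}$, and
$1+\varepsilon\leq2-\varepsilon$.
\end{proof}

\section{Boundedness theorems}\label{s4}

\subsection{An inequality for the degree}
In this section $X$ lies in a linear subspace
$\PP^{n+c}\subset\PP^{2n}$, where $2\leq c\leq n$. Let $\NN'$ be its
normal bundle in $\PP^{n+c}$. The class
$$B=c_1(\NN')=K+(n+c+1)H$$
is ample. Put
$$a_j=\frac{B^j\cdot H^{n-j}}{B^{j-1}\cdot H^{n-j+1}},\qquad
1\leq j\leq n .$$
By the Khovanskii--Teissier inequalities (\cite[\S\,1.6]{Laz}),
$a_1\geq a_2\geq\dots\geq a_n$. By adjunction,
\begin{equation}\label{a1}
a_1=\frac{2\pi-2}d+c+2 .
\end{equation}

As in \cite{BOSS} and \cite{Sch}, we now use the positivity of the
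normal bundle. Since $\NN'$ is globally generated, the class
$c_1(\NN')^c-c_c(\NN')$, which is a sum of Schur classes, is represented
by a nonnegative cycle (\cite[Example 12.1.7]{F}). By the
self-intersection formula, $c_c(\NN')=dH^c$. Intersecting with
$B^{n-c}$, we get $d\,B^{n-c}\cdot H^c\leq B^n$, that is,
\begin{equation}\label{prod}
d\leq a_{n-c+1}\,a_{n-c+2}\cdots a_n .
\end{equation}

\begin{prop}\label{deg}
If $h^0(X,K-H)=0$, then
$$d\leq\bigl((n+44)\,a_{n-c+2}^{\,c-1}\bigr)^{n+1}.$$
\end{prop}
\begin{proof}
By (\ref{prod}), $d\leq a_1a_{n-c+2}^{\,c-1}$. By (\ref{a1}) and Theorem
\ref{upper},
$$a_1\leq42\,d^{\,1-\frac1{n+1}}+n+2\leq(n+44)\,d^{\,1-\frac1{n+1}} .$$
Hence $d^{1/(n+1)}\leq(n+44)\,a_{n-c+2}^{\,c-1}$.
\end{proof}

\subsection{Varieties with linear sections not of general type}

\begin{thm}\label{sections}
Let $X\subset\PP^{n+c}$, $2\leq c\leq n$, be a smooth $n$-fold whose
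general linear section of dimension $n-c+2$ is not of general type. Then
$$\deg X\leq\bigl((n+44)(n^2+3n)^{c-1}\bigr)^{n+1}.$$
In particular, the degree is bounded for smooth $n$-folds in $\PP^{2n}$
whose surface sections are not of general type, and, if $n\geq3$, for
smooth $n$-folds in $\PP^{2n-1}$ whose threefold sections are not of
general type.
\end{thm}
\begin{proof}
Put $r=n-c+2$, and let $Y$ be a general linear section of dimension $r$.
Its canonical class is
$$K_Y=(K+(c-2)H)|_Y=(B-(n+3)H)|_Y ,$$
and it is not big. The first expression shows that $h^0(X,K-H)=0$.

By Siu's criterion (\cite[Theorem 2.2.15]{Laz}), a difference $D-E$ of
nef divisors on an $r$-fold is big if $D^r>rD^{r-1}\cdot E$. So the
second expression gives $a_r\leq r(n+3)\leq n^2+3n$. It remains to apply
Proposition \ref{deg}.
\end{proof}

Smooth subvarieties of bounded degree in a given projective space form
finitely many families. Thus, for example, there are only finitely many
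families of smooth threefolds in $\PP^6$ whose hyperplane sections have
Kodaira dimension at most one.

\subsection{Fibrations over curves}
The next theorem applies, in particular, to all fibrations over a curve
whose general fibre is a Fano variety or has numerically trivial
canonical class. Nothing is assumed about the degree of the fibres or
the genus of the base.

\begin{thm}\label{fibr}
Let a smooth $n$-fold $X\subset\PP^{2n}$ have a morphism onto a curve
whose general fibre $F$ satisfies $K_F\cdot H^{n-2}\leq0$. Then
$$\deg X\leq\bigl((n+44)(4n+2)^{n-1}\bigr)^{n+1}.$$
\end{thm}
\begin{proof}
The class $F$ is nef and $(K-H)\cdot F\cdot H^{n-2}<0$, so
$h^0(X,K-H)=0$. Take $c=n$, and restrict $B$, $F$ and $H$ to a general
surface section of $X$. On this surface $B\cdot F\leq(2n+1)H\cdot F$.

Write $F=\lambda B+F_0$ and $H=\mu B+H_0$, where $F_0$ and $H_0$ are
orthogonal to $B$ and $\lambda,\mu>0$. The intersection form is negative
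definite on $B^\perp$. As $F^2$ and $H^2$ are nonnegative, the
Cauchy--Schwarz inequality gives $F_0\cdot H_0\leq\lambda\mu B^2$. Hence
$$B^2\,(F\cdot H)\leq2(B\cdot F)(B\cdot H).$$
It follows that $a_2\leq4n+2$, and Proposition \ref{deg} applies.
\end{proof}

\section{Concluding remarks}\label{s5}

\subsection{The remaining case of the boundedness problem}
Let $X\subset\PP^{n+c}$, $2\leq c\leq n$, be a smooth $n$-fold which is
not of general type. Siu's criterion, applied to $K=B-(n+c+1)H$, gives
$a_n\leq n(n+c+1)$. From (\ref{a1}), (\ref{prod}) and Theorem
\ref{upper} we obtain
$$\Bigl(\frac d{n(n+c+1)}\Bigr)^{\frac1{c-1}}-c-2\ \leq\
\frac{2\pi-2}d\ \leq\ 42\,d^{\frac n{n+1}} .$$
For $c=2$ these inequalities bound $d$. For $c\geq3$ they do not. For
instance, if there is an unbounded sequence of such threefolds in
$\PP^6$, then their sectional genus grows at least like $d^{3/2}$ and at
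most like $d^{7/4}$, and every fourfold containing one of them has
degree greater than $d^{1/4}/10$. Our method does not exclude this,
because Proposition \ref{genus} gives the leading term of the genus only
when $X$ is a divisor of large degree on a variety of much smaller
degree.

\begin{problem}
Is the degree bounded for smooth $n$-folds in $\PP^{2n}$ which are not
of general type and lie on an $(n+2)$-fold of given degree{\rm ?}
\end{problem}

\subsection{The order of the bound}
The exponent $n+1$ in Theorem \ref{main} comes from allowing $f(i)$ to
be negative for all $i\leq d$, although the positive contribution comes
only from $i\leq d/s$.

\begin{problem}
Is there a constant $\gamma_n$ such that a smooth $n$-fold in $\PP^{2n}$
of degree $d\geq\gamma_ns^2$, lying on an $(n+1)$-fold of degree $s$, is
of general type{\rm ?}
\end{problem}

\end{document}
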